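\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ca}{\mathcal{C}_\alpha}
\newcommand{\hE}{\widehat{\mathbb{E}}}

\begin{document}

\title{On the fate of a genome:\\ Cluster growth in the Spatial $\Lambda$-Fleming-Viot Process\\ with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We follow a neutral genome of map length $L$, initially present in $N_0$ copies, in the spatial $\Lambda$-Fleming-Viot process with recombination. The probability that some locus ever exceeds $N$ copies is asymptotic to $1-\exp(-LN_0/\log(LN))$, uniformly over all homogeneous habitats, dispersal radii and initial conditions. We deduce that on $\R^d$ the cluster carrying any part of the genome almost surely stops growing, as Saadi proved for one locus, and we find the exact tails of its lifetime and of its radius. Both are logarithmic. Conditionally on survival, the surviving length of genome converges to a Feller excursion on a logarithmic time scale. On compact habitats we obtain the probability that part of the genome fixes, and the law of that part. The law that Baird, Barton and Etheridge derived from a branching approximation therefore holds in a spatial continuum, where the assumptions of that approximation fail. The proof treats position along the genome as the time of a reversible Markov chain, and solves the resulting variational problem with a two-locus martingale.
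\end{abstract}

\section{Introduction}

The spatial $\Lambda$-Fleming-Viot process (S$\Lambda$FV) of \cite{E08,BEV} is a relative of the voter model. It describes genetic drift in a population of constant density spread over a continuum. Saadi \cite{Saadi} asked how far a neutral type travels when it starts in a bounded region. One might expect it to spread forever, like an ever thinner film of oil. He proved instead that its support stops growing in finite time. Reproduction moves mass in units of a fixed size, and a convergent martingale can make only finitely many jumps of that size.

In a sexual population there is no smallest unit. What enters the population is a genome, and recombination cuts it into ever shorter blocks, carried by ever more descendants. Each given locus is lost, but there is a continuum of loci. Is the whole genome lost, and if so, how long does it last and how far does it get?

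Without space, this question was studied by Baird, Barton and Etheridge \cite{BBE}; see also \cite{BE11}. They replaced the population by a branching process, and found that a genome of map length $L$ survives $t$ generations with probability about $L/\log(Lt)$. For the same branching process, Foutel-Rodier and Schertzer \cite{FRS} proved an exponential limit law and described the genealogy. Lambert, Mir\'o Pina and Schertzer \cite{LMS} obtained an exponential law for the length of an ancestral block in the large population limit of a Moran model. These are the closest earlier results.

The branching approximation supposes that carriers neither mate nor compete with each other. In a spatial population this is false at all times, because carriers are neighbours. In dimensions one and two, the clustering slows down both drift and effective recombination by unbounded factors. A single rare type is well understood, in the voter model \cite{BG} and in the S$\Lambda$FV process \cite{CDE,CP}. For several loci, Etheridge and V\'eber \cite{EV} analysed two-locus genealogies on a large torus, and Kelleher, Etheridge, V\'eber and Barton \cite{KEVB} studied the spread of genetic ancestry by approximation and simulation. To our knowledge, the survival of a continuous genome has not been determined in a spatial population of constant density. We do so here, with exact constants.

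\subsection{The process}

A \emph{habitat} $E$ is a connected Riemannian manifold whose isometries act transitively. The main example is $\R^d$; others are tori, cylinders, spheres and hyperbolic spaces. Fix $R>0$ and $0<U<1$. Let $V$ be the volume of a closed ball $B(c,R)$, and put $\lambda=UV$.

Each individual carries a genome $[0,1]$ of map length $L>0$, whose points are called loci. At time $0$, a fraction $f(x)$ of the individuals at $x$ are \emph{Red} at every locus, and the others are \emph{Blue} at every locus. The function $f:E\to[0,1]$ is measurable, with bounded support and positive integral. Events fall according to a Poisson process on $(0,\infty)\times E$ of intensity $dt\otimes dc$. At an event $(t,c)$:
\begin{enumerate}
\item[i)] Two parents are drawn independently, each from the population at a uniform point of $B(c,R)$.
\item[ii)] Everywhere in $B(c,R)$, a fraction $U$ of the population is replaced by their offspring.
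\item[iii)] Each offspring copies locus $0$ from a parent chosen by a fair coin. Along the genome, it changes parent at the points of its own Poisson process of rate $L$.
\end{enumerate}
Two loci at distance $\delta$ thus come from different parents with probability $r(\delta)=(1-e^{-2L\delta})/2$. Let $w_t(x,\ell)$ be the frequency at $x$ of the individuals that are Red at locus $\ell$. If $\varepsilon_1(\ell),\varepsilon_2(\ell)$ indicate whether the two parents are Red at $\ell$, then
\begin{equation}\label{dyn}
w_t(x,\ell)=w_{t-}(x,\ell)+U\1_{B(c,R)}(x)\Big(\frac{\varepsilon_1(\ell)+\varepsilon_2(\ell)}2-w_{t-}(x,\ell)\Big).
\end{equation}

\begin{Remark}
Restricted to two loci, these are the two-parent small events of \cite{EV}. In \cite{Saadi} there is one parent, at the centre of the ball. Recombination needs two, and we place them uniformly, as in \cite{BEV,EV}.
\end{Remark}

\subsection{Main results}

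\begin{Notation}
We count copies in units of $\lambda/2$, the share of one parent in one event:
\[
N_t(\ell)=\frac2\lambda\int_E w_t(x,\ell)\,dx,\qquad N_0=\frac2\lambda\int_E f(x)\,dx,\qquad N_E=\frac{2|E|}{\lambda}\le\infty .
\]
The largest number of copies ever reached, and the total map length of Red material, are
\[
N^*=\sup_{t\ge0,\ \ell\in[0,1]}N_t(\ell),\qquad M_t=L\int_0^1N_t(\ell)\,d\ell .
\]
The \emph{cluster} $\Delta_t$ is the set of points where a positive fraction of the individuals carry some Red. It increases with $t$, because $U<1$. We write $T$ for the supremum of the times at which a parent carries some Red, with $\sup\emptyset=0$.
\end{Notation}

A given locus exceeds $N$ copies with probability at most $N_0/N$. For the whole genome the probability is much larger, and asymptotically it does not depend on the geometry.

\begin{Theorem}\label{ThmN}
Fix $L_0<\infty$. As $LN\to\infty$,
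\[
\P(N^*>N)\sim 1-\exp\Big(-\frac{LN_0}{\log(LN)}\Big),
\]
uniformly over $L\le L_0$ and over all $E$, $R$, $U$, $f$ such that $N_E>N$.
\end{Theorem}

Let $\mathbf n$ be the excursion measure of the Feller diffusion $d\mathcal Z=\sqrt{2\mathcal Z}\,dB$, normalised by $\mathbf n[1-e^{-\theta \mathcal Z_s}]=\theta/(1+\theta s)$.

\begin{Theorem}\label{ThmRd}
If $E$ is not compact, then almost surely $T<\infty$, and $\Delta_t$ is equal to a bounded set $\Delta$ for all $t\ge T$.

Let $E=\R^d$. Put $\gamma=1/2$ if $d=1$, and $\gamma=1$ if $d\ge2$. Then, as $t\to\infty$ and $\rho\to\infty$,
\[
\P(T>t)\sim\frac{LN_0}{\gamma\log t},\qquad
\P\big(\Delta\not\subset B(0,\rho)\big)\sim\frac{LN_0}{2\gamma\log\rho}.
\]
Conditionally on $T>t$, the process $\big(M_{t^s}/(\gamma\log t)\big)_{s>0}$ converges in finite-dimensional distributions to $\mathcal Z$ under $\mathbf n(\,\cdot\mid\mathcal Z_1>0)$. In particular, $M_t/(\gamma\log t)$ is asymptotically exponential with mean one.
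\end{Theorem}

So the film does stop spreading, but even the logarithm of its final radius has infinite mean.

\begin{Theorem}\label{ThmFix}
For compact $E$, let $F$ be the Lebesgue measure of the set of loci at which Red fixes, that is, at which $N_t(\ell)\to N_E$. As $A=\log(LN_E)\to\infty$,
\[
\P(F>0)\sim1-e^{-LN_0/A},
\]
uniformly over $L\le L_0$, $E$, $R$, $U$ and $f$. If also $LN_0/A\to0$, then conditionally on $F>0$, the variable $LN_EF/A$ converges in law to an exponential variable with mean one.
\end{Theorem}

Maruyama \cite{Mar} observed that the fixation probability of a gene can be insensitive to subdivision. Theorem \ref{ThmFix} is an invariance of this kind for a genome. The chance of being a genetic ancestor of the future population is asymptotically the same on a long thin ring, on a sphere, and in a well-mixed population of the same size.

\subsection{Proofs and outline}

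The logarithm comes from one identity. Recombination removes the genomes that are Red at two given loci at a rate proportional to the local covariance of the two colours. The same covariance drives the covariation of the two copy numbers. A suitable combination is therefore a martingale, whatever the geometry. For a well-mixed population this is the classical two-locus computation of Karlin and McGregor \cite{KM}. The second moment method then gives a lower bound of order $1/\log N$, but it gives neither the constant nor an upper bound.

For these we fix the pedigree and move along the genome. Donnelly \cite{Don} noticed that the inheritance choices then perform a random walk on a hypercube, so that survival becomes a hitting problem. It resembles the problem of exceptional times for dynamical percolation \cite{HPS} and for the dynamical discrete web \cite{FNRS}, and the use of capacities is inspired by \cite{HPS}. We compute the capacity asymptotically by constructing a nearly optimal test function, which we analyse under the size-biased law, in the spirit of \cite{LPP}.

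Section \ref{SecChain} constructs the chain and gives the variational formula. Section \ref{SecGeo} reduces the geometry of the habitat to one increasing function $h$. Section \ref{SecProb} contains the two-locus martingale and the test functions, and proves a Feller limit in the clock $\log h$ for every habitat. The theorems are deduced in Section \ref{SecProofs}.

\section{A Markov chain along the genome}\label{SecChain}

\subsection{Construction}

Give each event two parents. A parent $p$ has the time $t_p$ of its event, and a location $x_p$ that is uniform in the ball. Go backwards from $t_p$ through the earlier events that cover $x_p$, accepting each with probability $U$. The first accepted event is the birth of $p$, and its parents $p^1,p^2$ are the \emph{progenitors} of $p$. If no event is accepted, $p$ is a \emph{founder}, and it is Red with probability $f(x_p)$. All these choices are made independently. Together with the events, they form the \emph{pedigree} $\mathcal P$.

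Each non-founder $p$ has a \emph{bit} $\omega_\ell(p)\in\{1,2\}$. Given $\mathcal P$, the bits are independent stationary Markov chains in $\ell\in[0,\infty)$, right-continuous and flipping at rate $L$. It is convenient to allow loci beyond $1$. At locus $\ell$, the parent $p$ has the colour of $p^{\omega_\ell(p)}$. Following these choices back to a founder gives the \emph{lineage} of $p$, and we write $J_p$ for its number of steps. Formula \eqref{dyn} now defines $w$.

Backwards in time, a lineage is a random walk that jumps at rate $\lambda$. From $x$ it picks a uniform $c\in B(x,R)$, and moves to a uniform point of $B(c,R)$. This walk is reversible for the volume. We will use the following consequence at a fixed locus.

\begin{quote}
$(\ast)$\quad Red parents occur with mean rate $2\|f\|_1$. Under the corresponding Palm law at time $s$, the lineage read forwards is the above walk, started from the density $f/\|f\|_1$ and run for time $s$. In particular, $J_p$ is Poisson with mean $\lambda s$.
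\end{quote}

A path of $J$ steps in the pedigree is followed with probability $2^{-J}$. So the expected number of parents before time $t$ that are Red for at least one choice of the bits is at most $2\|f\|_1\int_0^te^{\lambda s}ds$. Thus $\Delta_t$ is bounded, and given $\mathcal P$, all colours up to time $t$ depend on finitely many bits.

\begin{Notation}
To remove $L$ from most formulas, put
\[
Y_t(\ell)=LN_t(\ell),\qquad y=LN_0,\qquad \Omega=LN_E,
\]
so that $M_t=\int_0^1Y_t(\ell)d\ell$. When the locus is omitted, it is $0$. Write $Y_t^*=\sup_{s\le t}Y_s$ and $\tau_n=\inf\{t:Y_t>n\}$. Let $\bar w_t(c,\ell)$ be the average of $w_t(\cdot,\ell)$ over $B(c,R)$. The $\sigma$-field $\F_t$ is generated by the pedigree up to time $t$ and by the bits, at all loci, of the parents with $t_p\le t$.
\end{Notation}

Given the past of an event $(t,c)$, its two parents are independent, and each is Red at $\ell$ with probability $\bar w_{t-}(c,\ell)$. The jump of $Y(\ell)$ is
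\begin{equation}\label{jump}
L\big(\varepsilon_1(\ell)+\varepsilon_2(\ell)-2\bar w_{t-}(c,\ell)\big),
\end{equation}
which is centred and bounded by $2L$. Hence $Y$ is a nonnegative, piecewise constant, square integrable martingale, with
\begin{equation}\label{qv}
\frac{d\langle Y\rangle_t}{dt}=2L^2\int_E\bar w_t(c)(1-\bar w_t(c))\,dc\le\lambda LY_t .
\end{equation}
If $n\ge\max(y,2L)$, then $Y_{t\wedge\tau_n}\le2n$. The profile $w_t(\cdot,\ell)$ is strong Markov for $(\F_t)$. A one-locus estimate that holds for every $f$ can therefore be applied from any stopping time.

\subsection{A variational formula}

Let $\mathcal D$ be the space of square integrable functions $g(\mathcal P,\omega)$ which, for almost every $\mathcal P$, depend on finitely many bits. For instance, $Y_t\in\mathcal D$. Let $\nabla_pg$ be the change in $g$ when the bit of $p$ is flipped. The chain $(\omega_\ell)$ has generator $\mathcal L=L\sum_p\nabla_p$ and symmetric semigroup $P_\delta g=\E[g(\mathcal P,\omega_\delta)\mid\mathcal P,\omega_0]$.

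\begin{Definition}
For $\alpha>0$, $g\in\mathcal D$ and $0\le Z\in\mathcal D$, put
\begin{gather*}
\En_\alpha(g)=\alpha\E[g^2]+\frac L2\,\E\sum_p(\nabla_pg)^2,\\
G_Z(\ell)=\E\Big[1-\exp\Big(-\int_0^\ell Z(\mathcal P,\omega_{\ell'})\,d\ell'\Big)\Big],\qquad
\Ca(Z)=\alpha^2\int_0^\infty e^{-\alpha\ell}G_Z(\ell)\,d\ell .
\end{gather*}
\end{Definition}

\begin{Lemma}\label{LemVar}
For $0\le Z\in\mathcal D$,
\begin{equation}\label{var}
\Ca(Z)=\min_{g\in\mathcal D}\big\{\En_\alpha(g)+\E[Z(1-g)^2]\big\}.
\end{equation}
This has the following two consequences.
\begin{enumerate}
\item[(a)] If $\psi\in\mathcal D$ has values in $[0,1]$ and $\En_\alpha(\psi)+\E[Z(1-\psi)^2]\le K$, then
\[
\Ca(Z)\le\frac{\alpha K}{\alpha+K}+2\alpha\E\psi .
\]
\item[(b)] Let $Z=\sum_i\theta_iZ_i$ be a finite sum, with $\theta_i>0$, $0\le Z_i\in\mathcal D$ and $\E Z_i=m>0$. Suppose that, for some $\Gamma_{ii'}\ge0$,
\[
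\int_0^\infty e^{-\alpha\delta}\,\E[Z_iP_\delta Z_{i'}]\,d\delta\le\frac{m^2}\alpha+m\Gamma_{ii'}.
\]
Then for all $\beta_i\ge0$, not all zero,
\[
\Ca(Z)\ge\frac{\alpha K}{\alpha+K},\qquad\text{where }
K=\frac{m(\sum_i\beta_i)^2}{\sum_i\beta_i^2/\theta_i+\sum_{i,i'}\beta_i\beta_{i'}\Gamma_{ii'}}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $\mathcal P$, we are dealing with a finite reversible chain. Let $g_*$ be the conditional expectation of $1-\exp(-\int_0^{\mathbf e}Z)$ given $(\mathcal P,\omega_0)$, where $\mathbf e$ is an independent exponential variable of rate $\alpha$. The Feynman--Kac formula gives $(\alpha-\mathcal L)g_*=Z(1-g_*)$. This is the Euler--Lagrange equation of the convex functional in \eqref{var}. The minimum is therefore $\E[Z(1-g_*)]=\alpha\E g_*=\Ca(Z)$.

For (a), take $g=a+(1-a)\psi$ with $a=K/(\alpha+K)$. The functional is then at most $\alpha a^2+2\alpha\E\psi+(1-a)^2K$.

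For (b), put $Z'=\sum_i\beta_iZ_i$. Since $\En_\alpha$ is the quadratic form of $\alpha-\mathcal L$,
\[
\En_\alpha(g)\ge2\E[Z'g]-\int_0^\infty e^{-\alpha\delta}\E[Z'P_\delta Z']\,d\delta .
\]
Also, $\theta_i(1-g)^2\ge2\beta_i(1-g)-\beta_i^2/\theta_i$. When we insert both bounds in \eqref{var}, the terms containing $g$ cancel. This leaves $\Ca(Z)\ge2b-b^2(1/\alpha+1/K)$, where $b=m\sum_i\beta_i$. Multiplying all the $\beta_i$ by a constant does not change $K$, so we may optimise over $b$.
\end{proof}

\begin{Lemma}\label{LemInv}
Consider a sequence of nondecreasing functions $G:[0,\infty)\to[0,1]$, and a bounded sequence of numbers $K>0$. Suppose that for every $\alpha>0$,
\[
\alpha^2\int_0^\infty e^{-\alpha\ell}G(\ell)\,d\ell\sim\frac{\alpha K}{\alpha+K}.
\]
Then $G(1)\sim1-e^{-K}$.
\end{Lemma}

\begin{proof}
Pass to a subsequence along which $K\to K_0$. The Laplace transform of $G/K$ converges to that of the continuous function $(1-e^{-K_0\ell})/K_0$, read as $\ell$ if $K_0=0$. For nondecreasing functions, convergence of Laplace transforms implies convergence at the continuity points of the limit \cite[XIII.1, Theorem 2a]{Feller}.
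\end{proof}

\section{Geometry}\label{SecGeo}

This section concerns a single locus.

\subsection{The clock of the habitat}

The first lemma adapts the forbidden region argument of \cite{Saadi}.

\begin{Lemma}\label{LemLoss}
Almost surely $Y_t\to0$, or else $E$ is compact and $Y_t\to\Omega$.
\end{Lemma}

\begin{proof}
If $c$ and $c'$ are within distance $\eta$, then $|\bar w_t(c)-\bar w_t(c')|\le(|B(c,R+\eta)|-V)/V$, which tends to $0$ with $\eta$. So if $\bar w_t$ takes the value $1/2$, it lies in $[1/4,3/4]$ on a ball of fixed radius. If it does not, it stays on one side of $1/2$, because $E$ is connected. In both cases \eqref{qv} gives
\[
d\langle Y\rangle_t/dt\ge c_0\min(1,Y_t,\Omega-Y_t)
\]
for a constant $c_0>0$. The martingale $Y$ converges to a finite limit. Moreover $\E\langle Y\rangle_{\tau_n}\le2ny$ for large $n$, so $\langle Y\rangle_\infty<\infty$. The limit must therefore be $0$ or $\Omega$.
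\end{proof}

Under $\P_c$, let $\xi^1,\xi^2$ be the lineages of two individuals sampled at independent uniform points of $B(c,R)$, and let $\sigma$ be their coalescence time. The measure $\int_E\P_c(\xi^1_t\in\cdot\,,\ \sigma>t)\,dc$ is bounded by the volume and is invariant under isometries. It is thus a multiple $q(t)\in[0,1]$ of the volume. On $\R^d$ we simply have $q(t)=\P_0(\sigma>t)$.

\begin{Definition}
The \emph{clock} is $h(t)=\lambda L\int_0^tq(s)\,ds$. It does not depend on $f$. We write $h^{-1}(a)$ for the first time at which $h$ equals $a$.
\end{Definition}

\begin{Lemma}\label{LemClock}
For every $f$ and $t$,
\begin{equation}\label{second}
yh(t)\le\E Y_t^2\le y^2+yh(t).
\end{equation}
Moreover, $h(t)\to\Omega$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
Two individuals have different colours only if they descend from different founders. Hence $\E[\bar w_s(c)(1-\bar w_s(c))]=\E_c[f(\xi_s^1)(1-f(\xi_s^2));\sigma>s]$, and \eqref{qv} gives
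\[
\E Y_t^2=y^2+yh(t)-\Theta,\qquad
\Theta=2L^2\int_0^t\!\!\int_E\E_c[f(\xi^1_s)f(\xi^2_s);\sigma>s]\,dc\,ds\ge0 .
\]
To see that $\Theta\le y^2$, declare each Red founder light or dark by a fair coin. The masses $Y',Y''$ of the two shades are martingales started from $y/2$. Their covariation has rate $-2L^2\int\bar w'\bar w''$. The same lineage computation gives $0\le\E[Y_t'Y_t'']=(y^2-\Theta)/4$.

If $E$ is not compact, then $Y$ is not bounded in $L^2$, by Lemma \ref{LemLoss}, so $h(\infty)=\infty=\Omega$. If $E$ is compact, then $\E Y_t^2\to y\Omega$. Thus $h(\infty)\le\Omega\le y+h(\infty)$, and $y$ can be arbitrarily small.
\end{proof}

\subsection{The size of a surviving family}

Because \eqref{second} holds for every initial profile, it forces a surviving family to have mass of order $h(t)$.

\begin{Lemma}\label{LemSize}
Let $n\ge2L$ and $t>0$.
\begin{enumerate}
\item[(a)] $\E[Y_t;\tau_n>t]\le2ny/h(t)$.
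\item[(b)] $\E[Y_t;Y_t\le n]\le3y\sqrt{n/h(t)}$.
\item[(c)] If $h(t)\ge\max(y,2L)$, then $\E Y_t^3\le300\,y\,h(t)^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $h=h(t)$ and $\tau=\tau_n$. On $\{\tau\le t\}$, the conditional variance of $Y_t$ given $\F_\tau$ is at most $hY_\tau$, by \eqref{second}.

For (a) we may assume that $y\le n$. Then
\[
yh\le\E Y_t^2\le\E Y_{t\wedge\tau}^2+h\E[Y_\tau;\tau\le t]\le2ny+h\big(y-\E[Y_t;\tau>t]\big).
\]

For (b) we may assume that $h\ge n$. With $n'=\sqrt{nh}$, part (a) and the maximal inequality give
\[
\E[Y_t;Y_t\le n]\le\E[Y_t;\tau_{n'}>t]+n\P(\tau_{n'}\le t)\le\frac{2n'y}h+\frac{ny}{n'} .
\]

For (c), take any $n\ge h$. Conditioning at time $\tau$ gives
\[
\E(Y_t-n)_+^2\le(4L^2+2nh)\P(\tau\le t)\le3nh\,\P(Y_t^*>n).
\]
We integrate over $n\ge h$ and use Doob's inequality, to get $\frac13\E(Y_t-h)_+^3\le6h\E Y_t^2\le12yh^2$. Finally, $Y_t^3\le4h^2Y_t+8(Y_t-h)_+^3$.
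\end{proof}

\subsection{Euclidean space}

\begin{Lemma}\label{LemEuclid}
On $\R^d$, $\log h(t)/\log t\to\gamma$.
\end{Lemma}

\begin{proof}
With positive probability, $\xi^1$ and $\xi^2$ are more than $5R$ apart at time $1$. While they are more than $4R$ apart, no event covers both. Their difference is then a random walk with rotation invariant steps of length at most $2R$. By the mean value property, the function $|x|$, $\log|x|$ or $-|x|^{2-d}$ of this walk is a martingale, for $d=1$, $d=2$ or $d\ge3$ respectively.

Fix a large $K$. By optional stopping, the distance reaches $K\sqrt t$ before it falls to $4R$ with probability at least $c_0/\sqrt t$, $c_0/\log t$ or $c_0$, respectively. By Doob's inequality, it then stays above $4R$ for a further time $t$ with probability at least $1/2$. Since $h(t)\ge\lambda Ltq(t)$, this proves the lower bound.

For $d\ge2$ the upper bound follows from $h(t)\le\lambda Lt$. For $d=1$ and $t\ge1$, choose $K$ so that the part $Y^{\rm out}$ of $Y_t$ outside $[-K\sqrt t,K\sqrt t]$ has mean at most $y/4$. The part inside is at most $n/2$, where $n=8LK\sqrt t/\lambda$. So $Y_t>n$ implies $Y_t\le2Y^{\rm out}$. For large $t$, Lemma \ref{LemSize}(b) now gives $y\le3y\sqrt{n/h(t)}+y/2$, that is, $h(t)\le36n$.
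\end{proof}

\section{Probability}\label{SecProb}

\subsection{A two-locus martingale}

Fix $\delta>0$. Let $w_t(x;0,\delta)$ be the frequency at $x$ of the individuals that are Red at both loci $0$ and $\delta$. Put
\[
W_t=\frac{2L}\lambda\int_Ew_t(x;0,\delta)\,dx\le\min(Y_t(0),Y_t(\delta)),\qquad
\kappa(\delta)=\frac L{r(\delta)} .
\]
Note that $1/\delta\le\kappa(\delta)\le1/\delta+2L$.

\begin{Proposition}\label{PropMart}
The process $Y_t(0)Y_t(\delta)+\kappa(\delta)W_t$ is a martingale. Consequently,
\begin{equation}\label{corr}
\E[Y_sP_\delta Y_t]\le y^2+y\min\big(h(s\wedge t),\kappa(\delta)\big),
\end{equation}
and for $n\ge\max(y,2L)$,
\begin{equation}\label{corrstop}
\E[Y_{t\wedge\tau_n}P_\delta Y_{t\wedge\tau_n}]\le y^2+y\min\big(2n,\kappa(\delta)\big).
\end{equation}
\end{Proposition}

\begin{proof}
Consider an event with centre $c$. The colours of one parent at the two loci have covariance $D(c)=\bar w(c;0,\delta)-\bar w(c,0)\bar w(c,\delta)$. By \eqref{jump}, the mean jump of $Y(0)Y(\delta)$ is $2L^2D(c)$. An offspring is Red at both loci with probability
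\[
(1-r(\delta))\,\bar w(c;0,\delta)+r(\delta)\,\bar w(c,0)\bar w(c,\delta).
\]
So the mean jump of $W$ is $-2Lr(\delta)D(c)$, and the two drifts cancel. The resulting local martingale is a martingale, because $Y_t^*$ is square integrable.

We can replace $s$ and $t$ by $s\wedge t$ in $\E[Y_s(0)Y_t(\delta)]$ without changing its value. The same holds for two bounded stopping times. Since $W\ge0$ and $W_0=y$, optional stopping gives the bound $y^2+y\kappa(\delta)$ in both displays. The other two bounds follow from \eqref{second} with the Cauchy--Schwarz inequality, and from $Y_{t\wedge\tau_n}\le2n$.
\end{proof}

\begin{Notation}\label{Seq}
In the rest of this section we consider a sequence of models $(E,R,U,L,f)$ with $L\le L_0$, and a sequence $A\to\infty$, such that
\[
m=y/A\quad\text{is bounded.}
\]
Limits are taken along this sequence, with $\alpha>0$ fixed. The constants $C$ do not vary along it.
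\end{Notation}

We will integrate the bounds above by means of
\begin{equation}\label{logint}
\int_0^\infty e^{-\alpha\delta}\min(H,\kappa(\delta))\,d\delta\le\log H+C\qquad(H\ge1).
\end{equation}

\subsection{A test function}

Suppose that Red is abundant at locus $0$. The loci at distance about $2^{-k}$ travel with it until the clock reads about $2^k$, and then separate from it. We will show that each dyadic range of distances contributes a mass $\log2$ on average, and that these contributions obey a law of large numbers. Their sum measures the logarithmic age of the family, and it has small energy.

\begin{Proposition}\label{PropTest}
Fix $0=s_0<s_1<\dots<s_\nu$, and let $u_i$ be times such that $\log h(u_i)/A\to s_i$ for $1\le i\le\nu$. Let $\phi:[0,s_\nu]\to[0,1]$ be nondecreasing and affine on each $[s_{i-1},s_i]$, with $\phi(0)=0$. Then there is an $\F_{u_\nu}$-measurable $\psi\in\mathcal D$, with values in $[0,1]$, such that
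\begin{gather}
\E\psi=o(m),\qquad \En_\alpha(\psi)\le m\Big(\int_0^{s_\nu}\phi'(s)^2\,ds+o(1)\Big),\label{test1}\\
\E[Y_{u_i}(1-\psi)^2]\le y\big((1-\phi(s_i))^2+o(1)\big)\qquad(1\le i\le\nu).\label{test2}
\end{gather}
\end{Proposition}

\begin{proof}
\emph{Step 1: definition.} Let $j=\lceil\frac14\log_2A\rceil$, $I_k=(2^{-k-1},2^{-k}]$ and $\vartheta_k=h^{-1}(2^k)$. With $u_0=0$, let $\mathcal K_i$ be the set of integers $k$ such that
\[
\max\big(\sqrt A,\ \log_2h(u_{i-1})\big)<k\le\log_2h(u_i)-j .
\]
These sets are eventually disjoint, and $|\mathcal K_i|\log2\sim(s_i-s_{i-1})A$. For $k\in\mathcal K_i$ we have $\vartheta_{k+j}\le u_i$. We also have $(y+2L)2^{-k}\to0$, uniformly in these $k$.

Let $\phi_i'$ be the slope of $\phi$ on $[s_{i-1},s_i]$. For $\delta\in I_k$ with $k\in\mathcal K_i$, put $b(\delta)=\phi_i'/A$ and $t(\delta)=\vartheta_{k+j}$. Elsewhere put $b(\delta)=0$. Define
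\[
g=\int b(\delta)\,e^{-\alpha\delta}P_\delta Y_{t(\delta)}\,d\delta,\qquad\psi=\min(g,1).
\]
Then $\E\psi\le y\int b\le Cm2^{-\sqrt A}=o(m)$.

\medskip\noindent\emph{Step 2: energy.} Write $Y_{\vartheta_{k+j}}=\sum_{l=0}^k\zeta_l$, where $\zeta_0=Y_{\vartheta_j}$ and $\zeta_l=Y_{\vartheta_{l+j}}-Y_{\vartheta_{l+j-1}}$ for $l\ge1$. The processes $Y(0)$ and $Y(\delta)$ are martingales in the same filtration. Hence $\E[\zeta_lP_\delta\zeta_{l'}]=0$ for $l\ne l'$ and all $\delta$, and the mixed spectral measures of the $\zeta_l$ for the operator $\alpha-\mathcal L$ vanish. Let $\mu_l$ be the spectral measure of $\zeta_l$. We have
\[
g=\sum_l\Phi_l(\alpha-\mathcal L)\zeta_l,\qquad\Phi_l(z)=\int_0^{2^{-l}}b(\delta)e^{-z\delta}\,d\delta .
\]
By the Cauchy--Schwarz inequality, $z\Phi_l(z)^2\le\int_0^{2^{-l}}b(\delta)^2e^{-z\delta}d\delta$. Using \eqref{corr} at the last step, we get
\begin{align*}
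\En_\alpha(g)=\sum_l\int z\Phi_l(z)^2\,\mu_l(dz)
&\le\int b(\delta)^2e^{-\alpha\delta}\sum_{l:\,\delta\le2^{-l}}\E[\zeta_lP_\delta\zeta_l]\,d\delta\\
&=\int b(\delta)^2e^{-\alpha\delta}\,\E[Y_{t(\delta)}P_\delta Y_{t(\delta)}]\,d\delta
\le(1+o(1))\,y\int b(\delta)^2\frac{d\delta}\delta .
\end{align*}
The last integral is $A^{-2}\sum_i(\phi_i')^2|\mathcal K_i|\log2$. Truncation does not increase $\En_\alpha$, so \eqref{test1} holds.

\medskip\noindent\emph{Step 3: one scale under the size-biased law.} Fix $i$, and let $\widehat\P$ have density $Y_{u_i}(0)/y$ with respect to $\P$. Take $k\in\mathcal K_1\cup\dots\cup\mathcal K_i$ and $\delta\in I_k$. Put $s=\vartheta_{k-j}$, $t=\vartheta_{k+j}$ and $\pi=W/Y(0)\in[0,1]$. Proposition \ref{PropMart} gives
\[
\hE[Y_t(\delta)\mid\F_s]=Y_s(\delta)+\kappa(\delta)\big(\pi_s-\hE[\pi_t\mid\F_s]\big).
\]
The left side is nonnegative and $\kappa(\delta)\ge1/\delta$. Therefore
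\begin{equation}\label{onescale}
\hE[Y_t(\delta)\mid\F_s]\ge\frac1\delta\Big(1-(1-\pi_s)-\hE[\pi_t\mid\F_s]\Big).
\end{equation}
At time $s$ the two loci are still linked. Indeed, by Proposition \ref{PropMart},
\[
\hE[1-\pi_s]=\frac{y-\E W_s}y=\frac{\E[Y_s(0)Y_s(\delta)]-y^2}{y\kappa(\delta)}\le\delta h(s)\le2^{-j}.
\]
At time $t$ they have separated. To see this, take $n=2^{k+j/2}$ in the inequality
\[
W_t\le Y_t(0)\1_{\{Y_t(0)\le n\}}+Y_t(0)Y_t(\delta)/n .
\]
Lemma \ref{LemSize}(b) and \eqref{corr} give
\[
\hE\pi_t=\frac{\E W_t}y\le3\sqrt{\frac n{h(t)}}+\frac{y+\kappa(\delta)}n\le C2^{-j/4}.
\]
Now put $X_k=\int_{I_k}e^{-\alpha\delta}Y_{\vartheta_{k+j}}(\delta)\,d\delta$. Integrating \eqref{onescale} over $I_k$, we obtain
\begin{equation}\label{condmean}
\hE[X_k\mid\F_{\vartheta_{k-j}}]\ge\log2-\eta_k,\qquad\eta_k\ge0,\qquad\max_k\hE\eta_k\to0 .
\end{equation}
By H\"older's inequality and Lemma \ref{LemSize}(c), $\hE Y_t(\delta)^2\le\E Y_t^3/y\le Ch(t)^2$. Hence $\hE X_k^2\le C4^j$.

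\medskip\noindent\emph{Step 4: summing the scales.} The variable $X_k$ is $\F_{\vartheta_{k+j}}$-measurable. So the differences $X_k-\hE[X_k\mid\F_{\vartheta_{k-j}}]$ are orthogonal under $\widehat\P$ when their indices differ by at least $2j$. For $i'\le i$, their sum over $k\in\mathcal K_{i'}$ therefore has second moment at most $Cj4^jA=o(A^2)$. With \eqref{condmean}, this shows that
\[
X=\frac1A\sum_{i'\le i}\phi_{i'}'\sum_{k\in\mathcal K_{i'}}X_k\qquad\text{satisfies}\qquad\hE(\phi(s_i)-X)_+\to0 .
\]
The density of $\widehat\P$ is a function of $(\mathcal P,\omega_0)$. Hence $\hE[X\mid\mathcal P,\omega_0]=\E[X\mid\mathcal P,\omega_0]\le g$. By Jensen's inequality, $\hE(\phi(s_i)-g)_+\to0$. This gives \eqref{test2}, because $0\le1-\psi\le1-\phi(s_i)+(\phi(s_i)-g)_+$.
\end{proof}

\subsection{The Feller limit}

\begin{Proposition}\label{PropFeller}
Let $s_i$ and $u_i$ be as in Proposition \ref{PropTest}, let $\theta_i>0$, and put $v=\mathbf n[1-\exp(-\sum_i\theta_i\mathcal Z_{s_i})]$. Then
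\[
\E\Big[1-\exp\Big(-\frac1A\sum_i\theta_iM_{u_i}\Big)\Big]\sim1-e^{-mv}.
\]
\end{Proposition}

\begin{proof}
We first check that
\begin{equation}\label{oned}
v=\min_{\phi(0)=0}\Big\{\int_0^{s_\nu}\phi'(s)^2\,ds+\sum_i\theta_i(1-\phi(s_i))^2\Big\}.
\end{equation}
Given $\phi(s)$, the minimum of $\int_s^{s'}(\phi')^2+\theta(1-\phi(s'))^2$ is $\tilde\theta(1-\phi(s))^2$, where $\tilde\theta=\theta/(1+\theta(s'-s))$. For the Feller diffusion, the conditional expectation of $e^{-\theta\mathcal Z_{s'}}$ given $\mathcal Z_s$ is $e^{-\tilde\theta\mathcal Z_s}$. The two sides of \eqref{oned} are thus computed by the same backward recursion.

By truncation, the minimiser $\phi$ takes values in $[0,1]$. Its Euler--Lagrange equation is $\phi(s)=\sum_i\beta_i(s\wedge s_i)$, where $\beta_i=\theta_i(1-\phi(s_i))\ge0$. Consequently,
\begin{equation}\label{betas}
v=\sum_{i,i'}\beta_i\beta_{i'}(s_i\wedge s_{i'})+\sum_i\beta_i^2/\theta_i=\sum_i\beta_i .
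\end{equation}

Let $Z_i=Y_{u_i}/A$ and $Z=\sum_i\theta_iZ_i$. Proposition \ref{PropTest}, applied to this $\phi$, allows us to use Lemma \ref{LemVar}(a) with $K\sim mv$ and $\E\psi=o(m)$. By \eqref{corr} and \eqref{logint}, Lemma \ref{LemVar}(b) applies with $\Gamma_{ii'}\to s_i\wedge s_{i'}$. By \eqref{betas}, its $K$ is also asymptotic to $mv$. Hence $\Ca(Z)\sim\alpha mv/(\alpha+mv)$ for every $\alpha$, and Lemma \ref{LemInv} concludes the proof.
\end{proof}

\subsection{Atypical families}

Proposition \ref{PropFeller} does not rule out survival with a mass much smaller than $A$. For that we need a test function that equals one on \emph{every} configuration with a large family. We obtain it by a correction of negligible energy.

\begin{Proposition}\label{PropCut}
Suppose that $n=e^A<\Omega$, and fix $\epsilon\in(0,1)$. For every $t$ there is $\psi\in\mathcal D$, with values in $[0,1]$ and equal to $1$ on $\{\tau_n\le t\}$, such that, uniformly in $t$,
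\[
\E\psi=o(m),\qquad\En_\alpha(\psi)\le m\Big(\frac1{1-\epsilon}+o(1)\Big).
\]
\end{Proposition}

\begin{proof}
Put $a=n^{1-\epsilon}$, $u=h^{-1}(a)$ and $B=\log(n/a)=\epsilon A$. Apply Proposition \ref{PropTest} with $\nu=1$, $s_1=1-\epsilon$ and $\phi(s)=s/(1-\epsilon)$. It gives an $\F_u$-measurable $\psi_1$ that satisfies the two required bounds, and
\begin{equation}\label{bad}
\E[Y_u(1-\psi_1)^2]=o(y).
\end{equation}
Define
\[
\psi_2=\min\big(1,B^{-1}\log_+(Y_t^*/a)\big),\qquad\psi=1-(1-\psi_1)(1-\psi_2).
\]
Then $\psi=1$ on $\{\tau_n\le t\}$. Also $\psi\le\psi_1+\psi_2$, and $\E\psi_2^2\le\E\psi_2\le y/a=o(m)$.

Let $\chi_s=1$ for $s\le u$, and $\chi_s=(1-\psi_1)^2$ for $s>u$. We have $|\nabla_p\psi|\le|\nabla_p\psi_1|+\chi_{t_p}^{1/2}|\nabla_p\psi_2|$. By Minkowski's inequality, it is enough to prove that
\[
S=\frac L2\,\E\sum_p\chi_{t_p}(\nabla_p\psi_2)^2=o(m).
\]

Call $p$ \emph{discordant} if its two progenitors have different colours. Only discordant parents contribute to $S$. Flipping the bit of such a parent changes its colour, and leaves $\chi_{t_p}(\nabla_p\psi_2)^2$ unchanged. We may therefore sum only over the discordant Blue parents, and drop the factor $1/2$.

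For such a $p$, the flip adds to $Y$ the mass $Y^p$ of the descendants of $p$ at this locus. Given $\F_{t_p}$, this is a nonnegative martingale started from $L$ at time $t_p$. Its supremum $Y^{p*}$ exceeds $z$ with conditional probability at most $L/z$. With $b=a\vee Y^*_{t_p-}$, we have
\[
|\nabla_p\psi_2|\le\frac1B\log\Big(1+\frac{Y^{p*}}b\Big)\1_{\{t_p\le\tau_n\}},
\]
and
\[
\E\Big[\log^2\Big(1+\frac{Y^{p*}}b\Big)\,\Big|\,\F_{t_p}\Big]\le\int_0^\infty\frac{2\log(1+z/b)}{b+z}\,\frac Lz\,dz=\frac{\pi^2L}{3b}\le\frac{4L}b .
\]

A parent sampled at an event with centre $c$ is as likely to be discordant and Blue as to be discordant and Red. Both probabilities are thus at most $\min(\bar w(c),1-\bar w(c))\le2\bar w(c)(1-\bar w(c))$. By \eqref{qv}, discordant Blue parents occur with intensity at most $2L^{-2}\,d\langle Y\rangle_s$. Hence
\begin{equation}\label{Sbound}
S\le\frac8{B^2}\,\E\int_0^{\tau_n}\chi_s\,\frac{d\langle Y\rangle_s}{a\vee Y_s^*}.
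\end{equation}

The times $s\le u$ contribute at most $\E\langle Y\rangle_u/a\le y$ to the expectation in \eqref{Sbound}. Divide the later times according to the level $b=2^ka$ for which $b\le a\vee Y_s^*<2b$. There are at most $1+B/\log2$ levels. The times of level $b$ precede $\tau_{2b}$, and
\[
\E\big[\langle Y\rangle_{\tau_{2b}\vee u}-\langle Y\rangle_u\mid\F_u\big]\le4bY_u .
\]
So each level contributes at most $4\E[Y_u(1-\psi_1)^2]$. By \eqref{bad}, we conclude that $S\le8y/B^2+o(y)/B=o(m)$.
\end{proof}

\section{Proof of the theorems}\label{SecProofs}

\subsection{Proof of Theorem \ref{ThmN}}

Put $n=LN<\Omega$ and $A=\log n$. It suffices to prove the statement along every sequence of models for which $m=y/A$ is bounded or tends to infinity. The second case follows from the first. Indeed, the construction is monotone in $f$, so replacing $f$ by $(K/m)f$ gives $\liminf\P(N^*>N)\ge1-e^{-K}$ for every $K$.

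Suppose then that $m$ is bounded. Let $G(\ell)$ be the probability that $Y_t(\ell')>n$ for some $t$ and some $\ell'\le\ell$, so that $G(1)=\P(N^*>N)$. Put $\mathcal C=\alpha^2\int_0^\infty e^{-\alpha\ell}G(\ell)\,d\ell$.

For the upper bound, take $Z=\theta\1_{\{\tau_n\le t\}}$. As a function of the locus, $Z$ is piecewise constant and right-continuous, and almost surely it does not jump at a given locus. So for $\ell>0$, $G_Z(\ell)$ increases to $G(\ell)$ as $\theta\to\infty$ and then $t\to\infty$. The function $\psi$ of Proposition \ref{PropCut} satisfies $Z(1-\psi)^2=0$. Since $\epsilon$ is arbitrary, Lemma \ref{LemVar}(a) gives
\[
\mathcal C\le(1+o(1))\frac{\alpha m}{\alpha+m}.
\]

For the lower bound, take $Z=\theta Y_{t\wedge\tau_n}/A$. By \eqref{corrstop} and \eqref{logint}, Lemma \ref{LemVar}(b) applies with $\Gamma_{11}\to1$, and hence with $K\sim m\theta/(1+\theta)$, uniformly in $t$. Suppose that no locus in $[0,\ell]$ ever exceeds $n$. Because $n<\Omega$, Lemma \ref{LemLoss}, Fubini's theorem and bounded convergence show that $\int_0^\ell Z\to0$ almost surely as $t\to\infty$. Thus $\limsup_tG_Z(\ell)\le G(\ell)$, and so $\limsup_t\Ca(Z)\le\mathcal C$.

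Since $\theta$ is arbitrary, we have $\mathcal C\sim\alpha m/(\alpha+m)$. Lemma \ref{LemInv} gives $G(1)\sim1-e^{-m}$. \qed

\subsection{Proof of Theorem \ref{ThmFix}}

As above, we may assume that $m=y/A$ is bounded, where now $A=\log\Omega$. By Lemma \ref{LemLoss}, $M_t\to\Omega F$ in $L^1$. For each model, choose $u$ so large that $h(u)\ge\Omega/2$ and $\E|M_u-\Omega F|\le y/A$. Proposition \ref{PropFeller} gives, for each $\theta>0$,
\[
\E\big[1-e^{-\theta\Omega F/A}\big]\sim1-\exp\Big(-\frac{m\theta}{1+\theta}\Big).
\]
Taking $\theta$ large gives the lower bound on $\P(F>0)$. The upper bound follows from Theorem \ref{ThmN}, because $F>0$ implies $N^*>N_E/2$. If $m\to0$, dividing by $\P(F>0)\sim m$ shows that the conditional Laplace transform of $\Omega F/A$ tends to $1/(1+\theta)$. \qed

\subsection{Proof of Theorem \ref{ThmRd}}

The model is now fixed, and constants may depend on it. The following lemma transfers estimates from one locus to all loci.

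\begin{Lemma}\label{LemUnion}
For each parent $p$, let $\ell_p$ be the first locus at which $p$ is Red, and let $H_p$ be an event determined by the pedigree and the bits at one locus. Suppose that, at a fixed locus, the Red parents for which $H_p$ holds occur at time $s$ with mean rate at most $2\|f\|_1\varpi(s)$. Then
\[
\P\big(\text{for some $p$, $\ell_p\le1$ and $H_p$ holds at $\ell_p$}\big)\le C\int_0^\infty(1+s)\sqrt{\varpi(s)}\,ds .
\]
\end{Lemma}

\begin{proof}
Either $\ell_p=0$, or a bit flips at $\ell_p$. In the second case, this bit is one of the $J_p$ bits on the lineage of $p$ at $\ell_p$. Each bit flips at rate $L$, and a flip preserves the law of $\omega$. The probability is therefore at most
\[
\E\sum_p(1+LJ_p)\1_{\{p\text{ is Red}\}}\1_{H_p},
\]
evaluated at a fixed locus. The claim follows from $(\ast)$ and the Cauchy--Schwarz inequality.
\end{proof}

\noindent\emph{The cluster stops growing.} Let $n\ge2L$ and $\sigma_n=h^{-1}(4n)$, which is finite because $E$ is not compact. Iterating Lemma \ref{LemSize}(a) with the Markov property gives
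\[
\E[Y_s;\tau_n>s]\le2^{-\lfloor s/\sigma_n\rfloor}y .
\]
Red parents occur with conditional rate $2\|f\|_1Y_{s-}/y$. So Lemma \ref{LemUnion}, with $H_p=\{t<t_p\le\tau_n\}$, gives
\begin{equation}\label{Tsmall}
\P(T>t,\ LN^*\le n)\le C\int_t^\infty(1+s)\,2^{-s/(2\sigma_n)}\,ds .
\end{equation}
Let $t\to\infty$, and then $n\to\infty$. By Theorem \ref{ThmN}, $T<\infty$ almost surely. Only finitely many parents carry Red before a finite time. The set $\Delta$ is the union of $\{f>0\}$ and the balls of their events, so it is bounded.

\medskip\noindent\emph{The lifetime.} From now on $E=\R^d$, $A=\gamma\log t$ and $m=y/A$. Take $n=t^{\gamma(1-\epsilon)}$ with $0<\epsilon<1$. By Lemma \ref{LemEuclid}, $\sigma_n\le t^{1-\epsilon/2}$ for large $t$, so the right side of \eqref{Tsmall} is $o(m)$. Since $\epsilon$ is arbitrary, Theorem \ref{ThmN} gives $\P(T>t)\le(1+o(1))m$.

Put $\Xi=1-e^{-\theta M_t/A}$. By Proposition \ref{PropFeller} and Lemma \ref{LemEuclid}, $\E\Xi\sim m\theta/(1+\theta)$. On $\{T\le t/2\}$, every individual that carries Red at time $t$ was already alive at time $t/2$. Hence
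\[
\E[M_t;T\le t/2]\le ye^{-\lambda t/2},\qquad\text{and so}\qquad\E[\Xi;T\le t/2]=o(m).
\]
Taking $\theta$ large, we get $\P(T>t/2)\ge(1-o(1))m$. As $\log(t/2)\sim\log t$, this proves that $\P(T>t)\sim m$.

\medskip\noindent\emph{The conditional limit.} We now know that $\P(t/2<T\le t)=o(m)$. Thus $\E[\Xi;T\le t]=o(m)$, and
\[
\E\big|\1_{\{T>t\}}-\Xi\big|=\P(T>t)-\E\Xi+o(m)\sim\frac m{1+\theta}.
\]
Let $\Psi=\exp(-\sum_i\theta_iM_{t^{s_i}}/A)$. We have $\Psi\Xi=(1-\Psi e^{-\theta M_t/A})-(1-\Psi)$, so two applications of Proposition \ref{PropFeller} give
\[
\frac1m\E[\Psi\Xi]\longrightarrow\mathbf n\Big[e^{-\sum_i\theta_i\mathcal Z_{s_i}}\big(1-e^{-\theta\mathcal Z_1}\big)\Big].
\]
Let $\theta\to\infty$, and recall that $\mathbf n(\mathcal Z_1>0)=1$. We obtain the convergence of $\E[\Psi\mid T>t]$ to the required Laplace transform.

\medskip\noindent\emph{The radius.} Fix $0<\epsilon<1$, and let $\rho$ be large. Suppose that $\Delta\not\subset B(0,\rho)$ and $T\le\rho^{2-\epsilon}$. Then some parent carrying Red has $t_p\le\rho^{2-\epsilon}$ and $|x_p|>\rho-2R$. By $(\ast)$ and Bernstein's inequality, Lemma \ref{LemUnion} applies to this event with
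\[
\varpi(s)=Ce^{-c_0\rho^\epsilon}\1_{\{s\le\rho^{2-\epsilon}\}}.
\]
Suppose instead that $\Delta\subset B(0,\rho)$ and $T>\rho^{2+\epsilon}$. Then some parent carrying Red has $t_p>\rho^{2+\epsilon}$, and its lineage at $\ell_p$ lies entirely in $B(0,\rho)$. In each period of length $\rho^2$, the walk leaves this ball with probability bounded below. So Lemma \ref{LemUnion} applies with
\[
\varpi(s)=Ce^{-c_0s/\rho^2}\1_{\{s>\rho^{2+\epsilon}\}}.
\]
Both events have probability $o(1/\rho)$. Therefore
\[
\P(T>\rho^{2+\epsilon})-o(1/\rho)\le\P\big(\Delta\not\subset B(0,\rho)\big)\le\P(T>\rho^{2-\epsilon})+o(1/\rho).
\]
We insert the tail of $T$ and let $\epsilon\to0$. \qed

\section{Conclusion}

Asymptotically, the amount of surviving genome feels the habitat only through the clock $h$. Measured in copies, its fate is the same in every habitat. Measured in time, the factor $\log t$ that separates the plane from higher dimensions at a single locus disappears inside a logarithm. Among Euclidean spaces only the line differs, by a factor of two.

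Like \cite{Saadi}, we have kept $R$ and $U$ constant, and we do not treat the random radii and infinite rates discussed there. When radii and impacts have a general intensity $\zeta(dr,du)$, the two drifts in Proposition \ref{PropMart} average the local covariance against different measures, proportional to $u^2r^{2d}\zeta$ and $ur^d\zeta$. In general they no longer cancel exactly. For bounded radii we expect the same logarithmic laws, with a constant that depends on the motion of two nearby lineages, but we have not proved this.

We have also kept $L$ bounded. When $L$ is of order $\log N$ and $N_0$ is fixed, we expect the early pedigree to matter, through the reproductive value studied in \cite{BE11}. This case remains open.

\end{document}
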